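\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{observation}[dummy]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\Lc}{\Lambda_{\mathit{cusp}}}
\newcommand{\ShLambda}{\mathbf{Sh}^\bullet_{\Lambda}(M\times \R, \K)}

\begin{document}
\title[Sheaves from augmentations]{Sheaves from augmentations via a twisted \v{C}ech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

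\begin{abstract}
Rutherford and Sullivan showed that an augmentation of the simplicial DGA of a Legendrian surface $\Lambda \subset J^1M$ determines a constructible sheaf on $M \times \R$ with singular support on $\Lambda$. We give a short proof of their theorem. The augmentation twists the differential of a \v{C}ech complex for the cover of $M$ by open stars, and above each star the result is an iterated extension of constant sheaves on half-spaces and cuspidal wedges. The proof needs no combinatorial model for sheaves and no case analysis of crossings, and it applies in every dimension. For surfaces, our sheaf is quasi-isomorphic to theirs.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Legendrian submanifolds of $1$-jet spaces can be studied with $J$-holomorphic curves or with microlocal sheaves, and it is useful to have explicit ways of passing from one theory to the other. For Legendrian surfaces, such a passage was found by Rutherford and Sullivan \cite{RS}. This article gives a simpler proof of their result.

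Let $\Lambda \subset J^1M$ be a closed Legendrian and let $\K$ be a field. On the holomorphic curve side, the basic objects are the {\it augmentations} of the Legendrian contact homology DGA \cite{EES}, i.e. its DGA maps to $(\K,0)$. For surfaces, and over $\Z/2$, this DGA can be computed from a cell decomposition of $M$ \cite{Cell}. The {\it simplicial DGA} of \cite{RS} is a version of that computation which is defined over $\Z$ and in all dimensions. We write $\mathit{Aug}(\Lambda;\K)$ for its set of augmentations. On the sheaf side is the category $\ShLambda$ of \cite{STZ}. Its objects are the constructible complexes whose singular support, away from the zero section, lies in the cone $\R_{>0}\Lambda^-$ of downward conormals to the front of $\Lambda$.

\begin{theorem} \label{thm:main}
Suppose that $\Lambda \subset J^1M$ is a closed Legendrian of any dimension with mild front singularities, that $\mu$ is a $\Z$-valued Maslov potential, and that $\EE$ is a compatible simplicial decomposition of $M$. There is a graded sheaf $\FF$ of $\K$-vector spaces on $M \times \R$, depending only on $(\Lambda,\mu,\EE)$, on which each augmentation $\epsilon$ defines a differential $D_\epsilon$ by formula (\ref{eq:D}). This gives a map
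\[
\Phi: \mathit{Aug}(\Lambda;\K) \rightarrow \ShLambda, \qquad \Phi(\epsilon) = (\FF, D_\epsilon).
\]
Each $\Phi(\epsilon)$ vanishes for $z \ll 0$ and has microlocal rank $1$, and its singular support away from the zero section is equal to $\R_{>0}\Lambda^-$.
\end{theorem}

The case of surfaces is \cite[Theorem 1.1]{RS}, and in that case Proposition \ref{prop:compare} shows that $\Phi(\epsilon)$ is quasi-isomorphic to the sheaf constructed there. We also recover \cite[Corollary 1.2]{RS}, stated here with the grading convention of that paper made explicit.

\begin{corollary} \label{cor:main}
Let $M$ be an orientable surface and $\Lambda \subset J^1M$ a non-empty, closed, orientable Legendrian with Maslov number $0$. If its $\Z$-graded Legendrian contact homology DGA admits an augmentation to $\Z/2$, then $\mathbf{Sh}^\bullet_{\Lambda}(M\times \R, \Z/2)$ contains a non-constant sheaf.
\end{corollary}

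The proof in \cite{RS} first establishes a combinatorial model for $\ShLambda$, by computing Morse groups at four types of $1$-strata and five types of $0$-strata of an auxiliary stratification. It then builds a functor on the poset of strata and checks the conditions of the model. We avoid all of these steps by letting the individual terms of our complex have unwanted singular support, along vertical walls above the boundaries of stars and above cusp edges. The complex can then be written in one line, and the walls cancel in cohomology: the first kind because a simplex is contractible, and the second because the two sheets of a cusp cancel. From microlocal theory we use only the formal properties of singular support and its value for a half-space.

\subsection{Overview and organization}

The argument has the following shape:
\[
\framebox{$\begin{array}{c} \mbox{Augmentation} \\ \epsilon \end{array}$} \rightarrow
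\framebox{$\begin{array}{c} \mbox{Twisted \v{C}ech} \\ \mbox{complex } (\FF,D_\epsilon) \end{array}$}
\stackrel{\mathrm{locally}}{\simeq}
\framebox{$\begin{array}{c} \mbox{Extension of half-space} \\ \mbox{and wedge sheaves} \end{array}$}
\]

Section \ref{sec:Background} contains the definitions and a description of $\Lambda$ above an open star. Section \ref{sec:Cech} constructs $(\FF,D_\epsilon)$. Section \ref{sec:Local} finds its local form and proves Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:Compare}, which is not needed for these proofs, identifies our sheaf with that of \cite{RS}.

\subsection{Related works}

The closest earlier work is \cite{RS}. We use its definitions but none of its lemmas, and we retain two of its ideas. One is to attach to a point of $M\times \R$ the span of the sheets below it. This way of reading a filtered complex as a sheaf also appears in \cite{Shende} and in the equivalence of augmentations and sheaves for knots \cite{NRSSZ}. The other is the generalized mapping cylinder of \cite[Section 4.2]{RS}. The stalks of our complex are such cylinders, with the same signs, and Lemmas \ref{lem:D2} and \ref{lem:local} have algebraic counterparts in that section.

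The gluing method is classical. Formula (\ref{eq:D}) is a sheaf version of Brown's twisted tensor product \cite{Brown}, and Igusa \cite{Igusa} used twisting cochains to encode families of triangular Morse complexes. Twisting cochains on an open cover are due to Toledo and Tong \cite{TT}, and Wei \cite{Wei} converts them into global complexes of sheaves by a similar \v{C}ech construction. The wedge sheaf is the standard cusp example from \cite[Section 5.3]{KS}. Our contribution is to observe that an augmentation, cusps included, gives such a twisting cochain on a single graded sheaf, and that the singular support can then be read off directly.

There are also general categorical results. Augmentations and sheaves can be related through wrapped Fukaya categories by combining \cite{GPS, EL, BEE}, and Liu \cite{Liu} has recently compared a partially wrapped contact Fukaya category of $J^1M$ with a category of sheaves. These results concern morphisms as well as objects, and they depend on Floer theory. Ike and Kuwagaki \cite{IK} obtain sheaves by twisting with Maurer--Cartan elements of an algebra that is itself defined using sheaves.

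\section{Fronts, augmentations, and sheaves} \label{sec:Background}

Sections \ref{sec:Mild} and \ref{sec:Stars} describe $\Lambda$ near a point and above an open star. Sections \ref{sec:DGA} and \ref{sec:Sheaves} recall the source and the target of $\Phi$.

\subsection{Mild front singularities} \label{sec:Mild}

Give $J^1M = T^*M \times \R$ the contact form $dz - y\,dx$, and let $\Lambda$ be a compact Legendrian without boundary. Its base and front projections are $\pi_x: \Lambda \rightarrow M$ and $\pi_{xz}:\Lambda \rightarrow M \times \R$. As in \cite{RS}, they are assumed to be in general position. We call $z(p)$ the {\bf height} of $p \in \Lambda$.

The front singularities are {\bf mild} if $\pi_{xz}$ fails to be an immersion only along a hypersurface $\Lc \subset \Lambda$, near each point of which it has the form $(t_1, \ldots, t_n) \mapsto (t_1^3,t_1^2,t_2, \ldots, t_n)$ in suitable coordinates. A {\bf Maslov potential} is a locally constant function $\mu: \Lambda \setminus \Lc \rightarrow \Z$ that is larger by $1$ on the upper side of each cusp than on the lower side.

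We use two local models for $\Lambda$.
\begin{itemize}
\item[(L1)] Near a non-cusp point, $\Lambda$ is the $1$-jet of a smooth function.
\item[(L2)] Near a cusp point, there are $C^1$ functions $f_- \leq f_+$ on an open subset of $M$ such that $\Lambda$ is the union of their $1$-jets over the closure of $\{f_- < f_+\}$. The cusp points lie over the frontier of this set.
\end{itemize}
[To obtain (L2), let $w,u$ be the first two coordinates on $M \times \R$ in the normal form. The front is the part with $u \geq 0$ of the two $C^1$ hypersurfaces $w = \pm \max(u,0)^{3/2}$. By the Legendrian condition and continuity, their common tangent plane $\ker dw$ at the cusp point is $\ker(dz-y\,dx)$. So both are locally graphs of $C^1$ functions $f_\pm$, and after changing the signs of $w$ and $t_1$ if necessary we have $\partial w/\partial z>0$. Then $f_- \leq f_+$, and the graphs differ exactly where $u>0$.]

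\subsection{Branches above an open star} \label{sec:Stars}

Let $\EE$ be a simplicial decomposition of $M$ with ordered vertices. For $I = (i_0< \cdots< i_m)$, the open simplex with these vertices is written $e_I = e_{i_0 \ldots i_m}$. Its {\bf open star} is $U_I = \bigcup_{J \supset I} e_J$. Thus $F \subset I$ implies $U_I \subset U_F$. In all formulas, terms indexed by the empty tuple are $0$.

\begin{definition} \label{def:compatible}
The decomposition $\EE$ is {\bf compatible} with $\Lambda$ if the following hold for every $e_I$.
\begin{enumerate}
\item Each component of $\pi_x^{-1}(e_I)$ maps homeomorphically onto $e_I$, and is either disjoint from $\Lc$ (a {\bf sheet}) or contained in $\Lc$ (a {\bf cusp component}).
\item The difference in height of two sheets is everywhere positive, everywhere negative, or everywhere zero on $e_I$.
\end{enumerate}
The set of sheets above $e_I$ is denoted $\Lambda(e_I)$.
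\end{definition}

In dimensions other than $2$, these conditions are part of the definition in \cite[Section 2.2]{RS}. For surfaces, that definition requires the cusp and crossing loci to project into the $1$-skeleton, which implies them. [A projected cusp or crossing arc misses the open triangles, and if it meets an open edge then it runs along that edge. So $\pi_x^{-1}(e_I) \rightarrow e_I$ is a proper local homeomorphism, hence a trivial covering. Moreover, being a cusp point and equality of two heights are open and closed conditions above $e_I$.]

A {\bf branch} over $U_I$ is a connected component of $\pi_x^{-1}(U_I)$.

\begin{lemma} \label{lem:branch}
Each branch over $U_I$ contains exactly one component $P$ of $\pi_x^{-1}(e_I)$. Denote this branch by $\wt P$.
\begin{enumerate}
\item If $S$ is a sheet, then $\wt S$ is the $1$-jet of a smooth function $z_S:U_I \rightarrow \R$, and $\mu$ has a constant value $\mu_S$ on $\wt S$. If $z_S>z_T$ on $e_I$, then $z_S>z_T$ on $U_I$.
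\item If $C$ is a cusp component, then each fiber of $\wt C \rightarrow U_I$ is empty, or a single cusp point, or a pair of non-cusp points $p^\pm$ with $z(p^+)>z(p^-)$. There is a constant $\mu_C$ such that $\mu(p^-)=\mu_C$ and $\mu(p^+) = \mu_C+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness and the local models, $\pi_x$ is proper with finite fibers. Call the components of the sets $\pi_x^{-1}(e_J)$ cells. There are finitely many of them. A cell $Q$ is the image of a section over some $e_J$, and this section extends continuously to $\overline{e_J}$. [Near $x \in \overline{e_J}$ it takes values in a union of small disjoint neighborhoods of the points of $\pi_x^{-1}(x)$. It stays in one of them, because $x$ has arbitrarily small neighborhoods that meet $e_J$ in a connected set.] Hence $\overline{Q}$ is a union of cells, one above each face of $e_J$.

For a cell $P$ above $e_I$, let $\wt P$ be the union of the cells whose closures contain $P$. These sets are connected and partition $\pi_x^{-1}(U_I)$. They are open, since $\Lambda \setminus \wt P$ is a finite union of closures of cells. So they are the branches.

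Fix $x \in e_I$. The map $\wt P \rightarrow U_I$ is proper and has one point above $x$. Therefore $\wt P$ is given by (L1) or (L2) above a neighborhood of $x$, and this neighborhood meets every $e_J \subset U_I$. By compatibility, the number of points in a fiber, their types, their Maslov potentials, and the order of the heights of sheets are all constant along $e_J$. So each fiber of $\wt P$ has the form of a fiber of the local model, and a strict inequality between heights of sheets at $x$ persists on $U_I$. This proves (2), and together with (L1) it proves (1).
\end{proof}

We call $\wt S$ a {\bf smooth branch} and $\wt C$ a {\bf cusp branch}. The points $p^+$ and $p^-$ form open subsets $\wt C^+$ and $\wt C^-$ of $\wt C$ with the same image in $M$.

Let $F \subset I$. Applying the lemma to a fiber above $e_I$ shows how branches over $U_F$ restrict to $U_I$. A smooth branch restricts to a smooth branch. A cusp branch restricts to the empty set, to one cusp branch, or to two smooth branches.

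\subsection{The simplicial DGA} \label{sec:DGA}

We recall the definition from \cite[Section 2.3]{RS}. The algebra $\mathcal{A}$ is the free unital ring on symbols $m^I_{S,T}$, where $S,T \in \Lambda(e_I)$ and $z_S>z_T$, with degrees
\[
|m^I_{S,T}| = \mu_S-\mu_T+\dim e_I-1.
\]
For $F \subset I$, let $M_I(e_F)$ be the square matrix indexed by $\Lambda(e_I)$ whose $(S,T)$-entry is
\begin{itemize}
\item $m^F_{S',T'}$, if $S \subset \wt{S'}$ and $T \subset \wt{T'}$ for sheets $S',T' \in \Lambda(e_F)$ with $z_{S'}>z_{T'}$;
\item $1$, if $e_F$ is a vertex and $S \subset \wt C^+$, $T \subset \wt C^-$ for a cusp branch $\wt C$ over $U_F$;
\item $0$, otherwise.
\end{itemize}
With $\Theta_I = \mathrm{diag}((-1)^{\mu_S})$, the differential is the derivation determined by
\begin{equation} \label{eq:DGA}
\Theta_I\cdot \partial M_I(e_I) = \sum_{k=0}^m (-1)^k \Big( M_I(e_{i_0 \ldots i_k})\, M_I(e_{i_k \ldots i_m}) - M_I(e_{i_0 \ldots \widehat{i_k} \ldots i_m}) \Big).
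\end{equation}
[By Lemma \ref{lem:branch}, the $(S,T)$-entries of both sides vanish unless $z_S>z_T$, so this is one equation for each generator.] An {\bf augmentation} is a unital ring map $\epsilon:\mathcal{A} \rightarrow \K$ that vanishes on generators of non-zero degree and satisfies $\epsilon \circ \partial =0$. We will not need the identity $\partial^2=0$.

\subsection{Sheaves and singular support} \label{sec:Sheaves}

For $q \in M \times \R$, let $\nu(q)$ be the number of points of $\pi_{xz}^{-1}(q)$, with cusp points counted twice. The level sets $\Lambda^F_k = \{\nu = k+1\}$, $k \geq -1$, form the {\bf front stratification}. In particular, $\Lambda^F_0$ is the smooth part of the front, and its preimage is dense in $\Lambda$. Put
\[
\R_{>0}\Lambda^- = \{ (x,z;\lambda (y\,dx - dz)) \mid (x,y,z) \in \Lambda,\ \lambda>0\} \subset T^*(M \times \R).
\]
A bounded complex of sheaves $\GG$ is an object of $\ShLambda$ provided that
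\begin{itemize}
\item[(a)] its singular support $SS(\GG)$ lies in the union of $\R_{>0}\Lambda^-$ and the zero section, and
\item[(b)] its cohomology sheaves are locally constant of finite rank on each $\Lambda^F_k$.
\end{itemize}
Condition (b) implies constructibility for any finer stratification, such as the one used in \cite{RS}.

For a locally closed set $W$, let $\K_W$ be the constant sheaf on $W$ extended by zero. An inclusion of open sets $W \subset W'$ gives an injection $\K_W \rightarrow \K_{W'}$ with cokernel $\K_{W' \setminus W}$. We use two standard facts.
\begin{itemize}
\item[(S1)] The set $SS(\GG)$ is closed, is determined locally, and is unchanged by shifts and quasi-isomorphisms. In a short exact sequence of complexes, the singular support of each term lies in the union of those of the other two \cite[Section 5.1]{KS}.
\item[(S2)] If $f$ is $C^1$, then the non-zero covectors in $SS(\K_{\{z>f(x)\}})$ are the positive multiples of $df-dz$ along the graph of $f$ \cite[Propositions 5.1.1 and 5.3.3]{KS}.
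\end{itemize}
Conditions (a) and (b) are local and are preserved by shifts, quasi-isomorphisms, and extensions. For (a) this is (S1), and for (b) it follows from the long exact cohomology sequence.

At $q \in \Lambda^F_0$, the {\bf Morse group} of a complex satisfying (b) is the cone of the generization map from its stalk at $q$ to its stalk just above $q$. It takes short exact sequences to exact triangles. If it is not acyclic, then the downward conormal at $q$ lies in the singular support. The complex has {\bf microlocal rank $1$} if all of these Morse groups have $1$-dimensional cohomology \cite{STZ}.

\section{The twisted \v{C}ech complex} \label{sec:Cech}

Fix an augmentation $\epsilon$. In Section \ref{sec:V} we let $\epsilon$ act on a graded sheaf $\VV$ above each open star, and in Section \ref{sec:F} we use this action to define $(\FF,D_\epsilon)$.

\subsection{The augmentation as a twisting cochain} \label{sec:V}

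Consider the local diffeomorphism
\[
\rho: (\Lambda \setminus \Lc) \times (0,\infty) \rightarrow M \times \R, \qquad \rho(p,t) = (\pi_x(p), z(p)+t),
\]
and let $\VV = \rho_! \K$ be the direct image with proper supports of the constant sheaf. Its stalks are
\[
\VV_{(x,z)} = \mathrm{Span}_\K \{ p \in \Lambda \setminus \Lc \mid \pi_x(p)=x,\ z(p)<z\},
\]
and we grade it by $|p| = -\mu(p)$.

If $\pi_x$ is injective on an open set $A \subset \Lambda \setminus \Lc$, then $\rho$ identifies $A \times (0,\infty)$ with the open set $O(A)$ of points strictly above the front of $A$. So on $U_I \times \R$, Lemma \ref{lem:branch} gives
\begin{equation} \label{eq:split}
\VV = \bigoplus_{S} \K_{O(\wt S)}[\mu_S] \ \oplus\ \bigoplus_{C} \Big( \K_{O(\wt C^+)}[\mu_C+1] \oplus \K_{O(\wt C^-)}[\mu_C] \Big),
\end{equation}
where $S$ and $C$ run over the sheets and the cusp components above $e_I$. We call the first sum the {\bf smooth part}, and the terms of the second sum the {\bf cusp summands}. The same lemma shows that $O(\wt S) \subset O(\wt T)$ if $z_S>z_T$ on $e_I$, and that $O(\wt C^+) \subset O(\wt C^-)$. The latter inclusion defines an endomorphism $N$ of each cusp summand, with $Np^+=p^-$ and $Np^-=0$.

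\begin{definition}
Let $b_I$ be the following endomorphism of $\VV|_{U_I \times \R}$. On the smooth part, it is the sum over all generators $m^I_{S,T}$ of $\epsilon(m^I_{S,T})$ times the injection $\K_{O(\wt S)} \rightarrow \K_{O(\wt T)}$. On each cusp summand, it is $N$ if $e_I$ is a vertex and $0$ otherwise.
\end{definition}

Since $\epsilon$ vanishes in non-zero degrees, $b_I$ has degree $1-\dim e_I$. On stalks it {\it strictly lowers height}: it sends each point $p$ to a combination of points below $p$.

\begin{observation} \label{obs}
Let $F \subset I$. On $U_I \times \R$, the map $b_F$ preserves the smooth part and each cusp summand of the splitting (\ref{eq:split}) for $I$. On stalks of the smooth part, written as row vectors, it is right multiplication by $\epsilon(M_I(e_F))$. On a cusp summand it is $N$ if $e_F$ is a vertex and $0$ otherwise. [By the restriction rule after Lemma \ref{lem:branch}, each cusp summand for $I$ is the restriction of a cusp summand for $F$. The remaining branches over $U_F$ restrict to the smooth branches over $U_I$, and on these the definitions of $b_F$ and $\epsilon(M_I(e_F))$ agree entry by entry.]
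\end{observation}

\begin{lemma} \label{lem:MC}
For $I=(i_0,\ldots,i_m)$, we have on $U_I \times \R$
\begin{equation} \label{eq:MC}
\sum_{k=0}^m (-1)^k \big( b_{i_k \ldots i_m} \circ b_{i_0 \ldots i_k} - b_{i_0 \ldots \widehat{i_k} \ldots i_m} \big) = 0.
\end{equation}
\end{lemma}

\begin{proof}
Use Observation \ref{obs}. On the smooth part, (\ref{eq:MC}) is the result of applying $\epsilon$ to (\ref{eq:DGA}). On a cusp summand it reads $N^2=0$ when $m=0$ and $-N+N=0$ when $m=1$, and all of its terms vanish when $m \geq 2$.
\end{proof}

\subsection{Defining the complex} \label{sec:F}

Let $\VV_I$ be the extension by zero of $\VV|_{U_I \times \R}$ to $M \times \R$, and put
\[
\FF = \bigoplus_{e_I \in \EE} \VV_I[\dim e_I].
\]
Only finitely many summands are non-zero, since $\Lambda$ is compact. We write $e_I \otimes v$ for a germ $v$ of the summand indexed by $I$. A point $x \in e_J$ lies in $U_I$ exactly when $I \subset J$, so
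\begin{equation} \label{eq:stalk}
\FF_{(x,z)} = C_*(\overline{e_J}) \otimes \VV_{(x,z)}.
\end{equation}
Here $C_*$ denotes simplicial chains, with boundary operator $\partial_s$. Define $D = D_\epsilon$ by
\begin{equation} \label{eq:D}
D(e_{i_0 \ldots i_m} \otimes v) = (-1)^{m+1} \Big( \partial_s e_{i_0 \ldots i_m} \otimes v + \sum_{k=0}^m e_{i_k \ldots i_m} \otimes b_{i_0 \ldots i_k} v \Big).
\end{equation}
This is a map of sheaves, because for every $F \subset I$ the map $b_F$ acts on $\VV_I$ and $\VV_I$ is a subsheaf of $\VV_F$. It has degree $+1$.

\begin{lemma} \label{lem:D2}
$D^2=0$.
\end{lemma}

\begin{proof}
Abbreviate $i_k$ to $k$, and write $\beta(e_{0\ldots m} \otimes v)$ for the sum over $k$ in (\ref{eq:D}). Since $\partial_s^2=0$,
\begin{align*}
D^2(e_{0\ldots m} \otimes v) = {}& -\beta(\partial_s e_{0 \ldots m} \otimes v) + \sum_k (-1)^k \partial_s e_{k \ldots m} \otimes b_{0 \ldots k}v \\
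& + \sum_{k \leq l} (-1)^k e_{l \ldots m} \otimes b_{k \ldots l}\, b_{0 \ldots k} v.
\end{align*}
With $R = \sum_{k<j} (-1)^j e_{k \ldots \widehat{j} \ldots m} \otimes b_{0 \ldots k}v$, we have
\begin{align*}
\beta(\partial_s e_{0 \ldots m} \otimes v) &= R + \sum_{k<l} (-1)^k e_{l \ldots m} \otimes b_{0 \ldots \widehat{k} \ldots l}\,v, \\
\sum_k (-1)^k \partial_s e_{k \ldots m} \otimes b_{0 \ldots k}v &= R - \sum_{l \geq 1} (-1)^l e_{l \ldots m} \otimes b_{0 \ldots l-1}v.
\end{align*}
Therefore
\[
D^2(e_{0\ldots m} \otimes v) = \sum_{l=0}^m e_{l \ldots m} \otimes \sum_{k=0}^l (-1)^k \big( b_{k \ldots l}\, b_{0 \ldots k} - b_{0 \ldots \widehat{k} \ldots l} \big) v,
\]
which is $0$ by Lemma \ref{lem:MC}.
\end{proof}

\section{Local form of the complex} \label{sec:Local}

Section \ref{sec:Vertex} reduces $(\FF,D)$ to a single copy of $\VV$ above the star of a vertex. Section \ref{sec:Wedge} treats the sheaf contributed by one branch, and Section \ref{sec:Proof} combines the two.

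\subsection{Restriction to the star of a vertex} \label{sec:Vertex}

\begin{lemma} \label{lem:local}
For each vertex $e_i$, the map $v \mapsto e_i \otimes v$ is a quasi-isomorphism $(\VV,-b_i) \rightarrow (\FF,D)$ on $U_i \times \R$.
\end{lemma}

\begin{proof}
It is a chain map by (\ref{eq:D}). Take stalks at $(x,z)$, where $x \in e_J$ and $i \in J$, and give both sides the finite filtration by the height of the basis elements $p \in \VV_{(x,z)}$. Every $b_F$ strictly lowers height. So the associated graded map is a direct sum, over the points $p$, of shifts of the inclusion $\K e_i \rightarrow (C_*(\overline{e_J}), \pm\partial_s)$, where the sign depends only on the degree. This is a quasi-isomorphism because $\overline{e_J}$ is a simplex.
\end{proof}

\subsection{Half-spaces and wedges} \label{sec:Wedge}

To the smooth and cusp branches over $U_I$ we associate the regions
\[
W_S = O(\wt S), \qquad W_C = O(\wt C^-) \setminus O(\wt C^+).
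\]

\begin{lemma} \label{lem:wedge}
For each branch $\wt P$ over $U_I$, the sheaf $\K_{W_P}$ satisfies (a) and (b) on $U_I \times \R$.
\end{lemma}

\begin{proof}
{\bf Condition (a).} For a smooth branch this is (S2). For a cusp branch, we work above a small neighborhood of a point $x \in U_I$ and use that $\wt C \rightarrow U_I$ is proper. If the fiber above $x$ is empty, then $\K_{W_C}$ vanishes there. Otherwise, by (L1) or (L2), there are $C^1$ functions $f_- \leq f_+$ such that $W_C = \{f_-<z \leq f_+\}$ and $\wt C$ is the union of their $1$-jets over the closure of $\{f_-<f_+\}$. Apply (S1) and (S2) to
\[
0 \rightarrow \K_{\{z>f_+\}} \rightarrow \K_{\{z>f_-\}} \rightarrow \K_{W_C} \rightarrow 0.
\]
Every non-zero covector in $SS(\K_{W_C})$ is then a downward conormal to the graph of $f_+$ or $f_-$. It must lie over the closure of $\{f_-<f_+\}$, because $\K_{W_C}$ vanishes elsewhere. Hence it belongs to $\R_{>0}\Lambda^-$.

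\medskip

\noindent{\bf Condition (b).} On $U_I \times \R$ write $\nu = \sum_P \nu_P$, where $\nu_P$ counts the points of $\wt P$. Thus $\nu_P$ is $2$ on the cusp edge of the front of $\wt P$, is $1$ on the rest of that front, and is $0$ elsewhere. The local descriptions above show that $\K_{W_P}$ is locally constant on each of these three sets. Each $\nu_P$ is upper semicontinuous, so on a set $\Lambda^F_k$ where their sum is constant, each $\nu_P$ is locally constant. Hence so is $\K_{W_P}$.
\end{proof}

\subsection{Proofs of the main results} \label{sec:Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:D2}, $(\FF,D_\epsilon)$ is a bounded complex. Its terms do not depend on $\epsilon$, and they vanish below the minimum height of $\Lambda$. Conditions (a) and (b) and the microlocal rank are local, so by Lemma \ref{lem:local} we may check them for $(\VV,-b_i)$ on $U_i \times \R$.

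Use the splitting (\ref{eq:split}) for the vertex $e_i$. A cusp summand is a two-term complex with injective differential, so it is quasi-isomorphic to $\K_{W_C}[\mu_C]$. The smooth part is filtered by subcomplexes, obtained by adding the sheets one at a time in order of increasing height above $e_i$, and the quotients are the $\K_{W_S}[\mu_S]$. So, up to quasi-isomorphism, $(\VV,-b_i)$ is an iterated extension of the sheaves $\K_{W_P}[\mu_P]$, one for each branch. By Lemma \ref{lem:wedge} it satisfies (a) and (b). Thus $\Phi(\epsilon) \in \ShLambda$.

A point $q \in \Lambda^F_0$ above $U_i$ lies on the front of exactly one branch. For that branch, the upward generization map of $\K_{W_P}$ at $q$ is $0 \rightarrow \K$ or $\K \rightarrow 0$. The sheaves of all other branches are constant near $q$. So the Morse group at $q$ has $1$-dimensional cohomology, and $\Phi(\epsilon)$ has microlocal rank $1$. In particular $SS(\Phi(\epsilon))$ contains a dense subset of $\R_{>0}\Lambda^-$. Being closed, it contains all of $\R_{>0}\Lambda^-$.
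\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The deduction uses the same published results as in \cite{RS}. Since $\Lambda$ and $M$ are orientable, $\Lambda$ is Legendrian isotopic to a surface $\Lambda'$ with mild front singularities \cite[Section 1.8]{Entov}. Choose a compatible simplicial decomposition for $\Lambda'$. Over $\Z/2$, the Legendrian contact homology DGA of $\Lambda$ is stable tame isomorphic to that of $\Lambda'$ \cite{EES}, and hence to the cellular DGA of $\Lambda'$ \cite{Cell}. If each edge and triangle is directed from its last vertex to its first, the formulas defining the cellular DGA are (\ref{eq:DGA}) reduced mod $2$.

Stable tame isomorphisms preserve the existence of augmentations, so Theorem \ref{thm:main} gives a sheaf whose singular support away from the zero section is $\R_{>0}(\Lambda')^-$. A Legendrian isotopy induces an equivalence of sheaf categories that carries singular supports along the isotopy; see \cite{GKS} and \cite[Theorem 4.1]{STZ}. We obtain an object of $\mathbf{Sh}^\bullet_{\Lambda}(M\times \R, \Z/2)$ whose singular support contains $\R_{>0}\Lambda^-$, so it is not constant.
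\end{proof}

\section{Comparison with the original construction} \label{sec:Compare}

In this section, apart from the closing remarks, $\Lambda$ is a surface and the closed stars of $\EE$ are disks, as required in \cite[Section 3.1]{RS}. We restate the definition of the sheaf of \cite{RS} in our notation and then find it as a subquotient of $\Phi(\epsilon)$.

\subsection{The sheaf of Rutherford and Sullivan}

In \cite[Sections 3.1 and 6]{RS}, $M$ is divided into cells $h(e_I,e_J) \subset U_J$, indexed by pairs $I \subset J$. The cell $h(e_I,e_J)$ lies in the closure of $h(e_{I'},e_{J'})$ exactly when $I \subset I' \subset J' \subset J$. The components of the sets $\Lambda^F_k \cap (h(e_I,e_J) \times \R)$ form a stratification $\mathcal{S}$. An $\mathcal{S}$-constructible complex is determined up to quasi-isomorphism by its diagram of stalks and generization maps \cite[Proposition 3.9]{STZ}. For a stratum $s$ above $h(e_I,e_J)$, these are specified as follows.
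\begin{enumerate}
\item[(i)] The space $X(s)$ has a basis vector $v_P$ of degree $-\mu_P$ for each branch $\wt P$ over $U_J$ with $s \subset W_P$. The smooth branches span $Y(s)$ and the cusp branches span $Z(s)$.
\item[(ii)] The stalk along $s$ is $C_*(\overline{e_I}) \otimes X(s)$ with the differential (\ref{eq:D}), where $b_F$ acts by $\epsilon(M_J(e_F))$ on $Y(s)$ and by $0$ on $Z(s)$. [In \cite{RS}, the first term of $\partial_s$ is absorbed by adding the identity to the maps assigned to edges.]
\item[(iii)] Suppose that $s \subset \overline{s'}$, with $s'$ above $h(e_{I'},e_{J'})$, and let $\wt{P'}$ be the branch over $U_{J'}$ containing $\wt P$. The generization map sends $e_F \otimes v_P$ to $e_F \otimes v_{P'}$ if $s' \subset W_{P'}$, and to $0$ otherwise.
\end{enumerate}

\begin{proposition} \label{prop:compare}
The complex $\Phi(\epsilon)$ is quasi-isomorphic to a complex of $\mathcal{S}$-constructible sheaves with the stalks and generization maps (i)--(iii).
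\end{proposition}

\begin{proof}
For $x \in h(e_I,e_J)$, let $\mathcal{N}_{(x,z)} \subset \VV_{(x,z)}$ be spanned by those pairs $p^\pm$ on cusp branches over $U_J$ for which both points are below $z$. Define $\FF'' \subset \FF' \subset \FF$ by
\[
\FF'_{(x,z)} = C_*(\overline{e_I}) \otimes \VV_{(x,z)}, \qquad \FF''_{(x,z)} = C_*(\overline{e_I}) \otimes \mathcal{N}_{(x,z)}.
\]
These are subsheaves. Indeed, at points near $x$ the index $I$ can only grow and $J$ can only shrink, and a cusp branch over $U_J$ lies in a cusp branch over $U_{J'}$ when $J' \subset J$. They are subcomplexes by (\ref{eq:D}) and Observation \ref{obs}.

The height filtration from Lemma \ref{lem:local} shows that $\FF' \rightarrow \FF$ is a quasi-isomorphism. Each pair $p^\pm$ contributes to a stalk of $\FF''$ the cone of an isomorphism $C_*(\overline{e_I}) \otimes p^+ \rightarrow C_*(\overline{e_I}) \otimes p^-$, so $\FF''$ is acyclic. Hence $\Phi(\epsilon)$ is quasi-isomorphic to $\FF'/\FF''$.

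Above $h(e_I,e_J)$, the quotient $\VV/\mathcal{N}$ is the sum of the sheaves $\K_{W_P}[\mu_P]$ for the branches over $U_J$. So it is $\mathcal{S}$-constructible by Lemma \ref{lem:wedge}. Its stalk is $X(s)$, with $v_S$ represented by the point of $\wt S$ above $x$ and $v_C$ by $p^-$. Observation \ref{obs} then gives the differential in (ii).

A generization map moves the point representing $v_P$ a short distance in $\wt{P'}$, keeping it below the point of $M \times \R$ under consideration. If $s' \subset W_{P'}$, the moved point represents $v_{P'}$. If not, then $\wt{P'}$ is a cusp branch with both of its points below $s'$, so the moved point lies in $\mathcal{N}$. This is (iii).
\end{proof}

\subsection{Closing remarks}

The proof of Theorem \ref{thm:main} applies equally to an $r$-dimensional representation, i.e. a DGA map $\epsilon:\mathcal{A} \rightarrow \mathit{Mat}(r,\K)$. One replaces $\VV$ by $\VV \otimes \K^r$ and lets $\epsilon(m^I_{S,T})$ act on row vectors from the right. The resulting sheaf has microlocal rank $r$. For surfaces, such an extension is indicated in \cite[Section 6.4]{RS}.

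When $\dim \Lambda>2$, Theorem \ref{thm:main} is a statement about the simplicial DGA of a given compatible decomposition. We have not addressed the existence of such decompositions in those dimensions, or the conjecture of \cite{RS} that the simplicial DGA then computes Legendrian contact homology.

\end{document}
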